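\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SQ}{\operatorname{SQ}}
\newcommand{\VR}{\operatorname{Vect}(\mathbb{R})}
\newcommand{\lu}{{\lambda,\mu}}
\newcommand{\ep}{\epsilon}
\newcommand{\oc}{\overline{c}}

\title[A short classification of subquotients]{A short proof of the classification of subquotients of pseudodifferential operator modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pseudodifferential operators between two spaces of tensor densities on the line form a module of the Lie algebra of vector fields. Conley and Larsen classified the subquotients of these modules in lengths at most~4, and in the non-resonant cases of length~5, where the classes are cut out by conics and cubics. We give a short proof of their theorem from the Leibniz rule and linear algebra. The structure constants, previously taken from work of Cohen, Manin, and Zagier, are found in closed form by writing coefficients on both sides of the derivatives. The resonant cases follow by taking a limit.
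\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Write $\VR$ for the Lie algebra $\bC[x]\partial$ of polynomial vector fields on the line. For each $m \in \bC$ it acts on $\bC[x]$ by
$$ L_m(g\partial) := g\partial + m g', $$
giving the {\em tensor density module\/} $\F_m$. For $k \in \bC$, the formal pseudodifferential operators $\sum_{i \ge 0} f_i(x)\partial^{k-i}$ from $\F_\lambda$ to $\F_\mu$ make up a module $\Psi^k_\lu$, with action
\begin{equation} \label{action}
   X \cdot T := L_\mu(X)\, T - T\, L_\lambda(X).
\end{equation}
Retaining only the $l$ leading terms of each operator gives the {\em subquotient of length\/}~$l$,
$$ \SQ^{k,l}_\lu := \Psi^k_\lu / \Psi^{k-l}_\lu. $$

The problem of deciding which of these modules are equivalent goes back to Duval and Ovsienko \cite{DO97}. Gargoubi and Ovsienko \cite{GO96} and Gargoubi \cite{Ga00} treated differential operators on the line, and Lecomte and Ovsienko \cite{LO99} treated subquotients with $\lambda = \mu$. Conley and Larsen \cite{CL15} (see also \cite{La12}) allowed all the parameters to vary. Their main theorem solves the problem for non-resonant subquotients of length~5, where continuous invariants appear. They also settled all cases of length at most~4 and one resonant case of length~5.

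Their proof splits the modules under the projective subalgebra $\mathfrak{sl}_2$ and describes the rest of the action by relative 1-cochains multiplied by certain scalars. The difficulty lies in finding the scalars. In \cite{CL15} they are quoted, as sums of hypergeometric type, from the computation by Cohen, Manin, and Zagier \cite{CMZ97} of the product of pseudodifferential operators. The resonant cases require two further kinds of cochains and the formulas of \cite{Ga00} and \cite{CS04}.

In this article we prove the same classification without using any of those results. The new step is the following observation. Let $T$ be a power of $\partial$. Then $L_\mu(X)T$ has only two terms if its coefficients are written on the left, and $TL_\lambda(X)$ has only two terms if its coefficients are written on the right. In either ordering, the action of $x^2\partial$ on a monomial has two terms as well. So there is no need to convert one ordering into the other: modulo the image of $x^2\partial$, each half of~\eqref{action} reduces to a single product. This yields all the scalars at once, with no summation (Proposition~\ref{closed}). In place of cochains we use triangular elimination on the matrices of $x^2\partial$ and $x^3\partial$, which also works in the resonant cases.

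The surrounding ideas are not new. The plan of splitting under $\mathfrak{sl}_2$ and comparing scalars up to rescaling is that of \cite{GO96, LO99, CL15}. The closest earlier computation is Conley's \cite{Co01}, described in \cite[Section~2]{Co09}. We take from it the idea of extracting a scalar by applying $x^{r+1}\partial$ to a power of $\partial$ modulo the image of $x^2\partial$; there the reduction is carried out with the extremal projector and the step algebra. Treating resonance as a limit is due to Conley and Sepanski \cite{CS04}. Testing invariance on $x^2\partial$ and $x^3\partial$ is standard; Ben Ammar and Mtawaa \cite{BM26} have recently used it to reprove Grozman's theorem, with formulas like \eqref{ab} and~\eqref{shift} below.

Section~\ref{Dfns} fixes notation. Sections~\ref{Nonres} and~\ref{Res} state the non-resonant and resonant classifications, and Section~\ref{Proofs} proves them. The main theorem needs only Section~\ref{Nonres Proofs}. Section~\ref{Remarks} contains some remarks on the closed formula.

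\section{Definitions and background} \label{Dfns}

Pseudodifferential operators are multiplied by the Leibniz rule $\partial^p f = \sum_{s \ge 0} \binom{p}{s} f^{(s)} \partial^{p-s}$. We write $(z)_r := z(z-1)\cdots(z-r+1)$, with $(z)_0 := 1$, and put
$$ \delta := \mu - \lambda, \qquad t := \lambda + \mu - 1, \qquad
   \gamma := 3t^2, \qquad \gamma^{1/2} := \sqrt{3}\, t. $$
The vector fields $e_s := x^{s+1}\partial$, $s \ge -1$, satisfy $[e_p, e_q] = (q-p) e_{p+q}$. Hence $\VR$ is generated by $e_{-1}$, $e_0$, $e_1$, and $e_2$.

Let $v_m := \partial^{\delta - m}$. The Leibniz rule gives
\begin{equation} \label{symbol}
   X \cdot (f v_m) = \bigl( L_m(X) f \bigr) v_m + \mbox{terms of lower order},
\end{equation}
and the lower terms are absent when $X$ is $e_{-1}$ or $e_0$. In $\SQ^{\delta-n,l}_\lu$ the kernel of $e_{-1}$ is therefore spanned by the $v_m$ with $m$ in
$$ W := \{ n, n+1, \ldots, n+l-1 \}, $$
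and $e_0 \cdot v_m = m v_m$. So equivalent subquotients have the same $n$ and $l$. We fix both, and compare
$$ M := \SQ^{\delta-n,l}_\lu \qquad \mbox{and} \qquad
   M' := \SQ^{\delta'-n,l}_{\lambda',\mu'}. $$
Quantities attached to $M'$ carry a prime.

\begin{dfn}
A {\em position\/} is a pair $(m+r, m)$ of elements of $W$ with $r \ge 1$. Its {\em depth\/} is $r$, and it is {\em resonant\/} if $2m+r = 1$. We call $n$ {\em resonant\/} if there is a resonant position, that is, if $-2n$ is an integer with $0 \le -2n \le 2l-4$.
\end{dfn}

If $n$ is non-resonant, then at every position $(m+r,m)$ we have
\begin{equation} \label{nonzero}
   2m + s \ne 0 \quad \mbox{for } s = 0, 1, \ldots, 2r-2.
\end{equation}

\section{Non-resonant results} \label{Nonres}

Given a position $(m+r,m)$, set $N := m + \frac12 (r-1)$. The polynomials of \cite{CL15} are
\begin{equation} \label{Bs}
\begin{aligned}
   B_{m+2,m} &:= \gamma - 2N\delta - N^2 - \tfrac34, \\
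   B_{m+3,m} &:= \gamma^{1/2} (\gamma - 3N\delta - 3), \\
   B_{m+4,m} &:= \gamma^2 - 2\gamma \bigl( 2N\delta - N^2 + \tfrac{15}{4} \bigr)
      - \tfrac35 \bigl( N^2 - \tfrac94 \bigr) \bigl( 4N\delta + N^2 + \tfrac{15}{4} \bigr).
\end{aligned}
\end{equation}
For $r \ge 2$ put
$$ c_{m+r,m} := (\delta - m)_r\, B_{m+r,m}. $$
In depth~1 put $c_{m+1,m} := 0$, except at the resonant position, where $c_{1,0} := \delta\gamma^{1/2}$.

\begin{dfn}
The {\em simultaneous vanishing condition\/} (SVC) holds if the arrays $c$ and $c'$ vanish at the same positions.
\end{dfn}

In length~5 one also needs the ratios
$$ I_n := \frac{B_{n+4,n}}{B_{n+4,n+2}\, B_{n+2,n}}, \qquad
   J_n := \frac{B_{n+4,n}\, B_{n+3,n+1}}{B_{n+4,n+1}\, B_{n+3,n}}, $$
$$ K_n := \frac{B_{n+4,n+2}\, B_{n+3,n+1}\, B_{n+2,n}}{B_{n+4,n+1}\, B_{n+3,n}}. $$

\begin{thm}[Conley and Larsen] \label{main}
Let $n$ be non-resonant.
\begin{enumerate}
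\item[(i)]
If $l \le 4$, or if $l = 5$ and $(\delta-n)_4\, (\delta'-n)_4 = 0$, then $M \cong M'$ if and only if the SVC holds.
\item[(ii)]
If $l = 5$ and $(\delta-n)_4\, (\delta'-n)_4 \ne 0$, then $M \cong M'$ if and only if the SVC holds and each of $I_n$, $J_n$, $K_n$ whose numerator and denominator are both non-zero has the same value for $M$ and $M'$.
\end{enumerate}
\end{thm}

This is \cite[Proposition~3.3 and Theorem~3.4]{CL15}. The five cases listed in that theorem are those in which the ratios to be compared are, in order: none, only $I_n$, only $J_n$, only $K_n$, and all three. In the last case $K_n = J_n/I_n$ may be omitted.

\section{Resonant results} \label{Res}

The next theorem collects the results of \cite[Section~4]{CL15}.

\begin{thm}[Conley and Larsen] \label{res}
Let $n$ be resonant.
\begin{enumerate}
\item[(i)]
If $l \le 3$, or if $l = 4$ and $n \in \{-\frac12, -\frac32\}$, then $M \cong M'$ if and only if the SVC holds.
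\item[(ii)]
If $l = 4$ and $n = -1$, then $M \cong M'$ if and only if the SVC holds and, in case $c_{1,0}\, c_{1,-1}\, c_{2,0}\, c_{2,-1} \ne 0$, the two modules have the same value of
$$ R := \frac{\gamma^{1/2} B_{2,-1}}{B_{2,0}\, B_{1,-1}}. $$
\item[(iii)]
If $l = 4$ and $n = 0$, then $M \cong M'$ if and only if each of $c_{1,0}$, $c_{2,0}$, $c_{3,1}$ vanishes for both modules or for neither and, in case $c_{3,1} = 0$, the same is true of $(\delta)_4\, \gamma^{1/2}$.
\item[(iv)]
If $l = 4$ and $n = -2$, then $M \cong M'$ if and only if each of $c_{1,0}$, $c_{1,-1}$, $c_{0,-2}$ vanishes for both modules or for neither and, in case $c_{0,-2} = 0$, the same is true of $(\delta+3)_4\, \gamma^{1/2}$.
\item[(v)]
If $l = 5$ and $n = -\frac32$, then the criterion of Theorem~\ref{main} remains valid.
\end{enumerate}
\end{thm}

\section{Proofs} \label{Proofs}

\subsection{The non-resonant case} \label{Nonres Proofs}

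Up to and including Lemma~\ref{elim}, $n$ is arbitrary. Identify the vector space $M$ with $\bigoplus_{m \in W} \F_m$ by sending $f v_m$ to $f \in \F_m$, and write endomorphisms as matrices with entries $X_{p,m} : \F_m \to \F_p$. By~\eqref{symbol} the action is {\em triangular:\/} each $X$ acts by a lower triangular matrix with diagonal entries $L_m(X)$, and $e_{-1}$ and $e_0$ act diagonally.

An endomorphism $A$ of $\bC[x]$ commuting with $\partial$ is determined by the functional $f \mapsto (Af)(0)$. So if $A$ is homogeneous of degree $-s$, it is a multiple of $\partial^s$ for $s \ge 0$ and is zero for $s < 0$. Now $x^j \in \F_m$ has $e_0$-weight $m+j$, the element $e_s$ raises weights by $s$, and $[e_{-1}, e_1] = 2e_0$, $[e_{-1}, e_2] = 3e_1$. Hence in any triangular action
\begin{equation} \label{ab}
   (e_1)_{m+r,m} = a\, \partial^{r-1}, \qquad
   (e_2)_{m+r,m} = 3a\, x \partial^{r-1} + b\, \partial^{r-2}
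\end{equation}
for some scalars $a = a_{m+r,m}$ and $b = b_{m+r,m}$, with $b = 0$ in depth~1. These scalars determine the action. For the same reason, an equivalence $U$ between triangular actions is lower triangular, with entries $U_{m+r,m} = u_{m+r,m}\, \partial^r$ for $r \ge 0$. Conversely, conjugation by any invertible matrix of this form preserves triangularity.

\begin{lemma} \label{elim}
Suppose that such a matrix $U$ has unit diagonal and vanishes at all positions of depth less than $r$. Then $X \mapsto UXU^{-1}$ changes nothing in depths less than $r$. At $(m+r,m)$, with $u = u_{m+r,m}$, its effect is
\begin{equation} \label{shift}
   a \mapsto a + r(2m+r-1)\, u, \qquad b \mapsto b + r(r-1)(3m+r-2)\, u.
\end{equation}
\end{lemma}

\begin{proof}
Matrix multiplication gives the first claim and shows that $X_{m+r,m}$ changes by $u \bigl( \partial^r L_m(X) - L_{m+r}(X) \partial^r \bigr)$. For $X = e_s$ with $1 \le s \le r$, this operator sends $x^{r-s}$ to $r!\, \bigl( r - s + (s+1)m \bigr) u$. Take $s = 1, 2$ and compare with~\eqref{ab}.
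\end{proof}

Now let $n$ be non-resonant. By~\eqref{shift} we can make all the scalars $a$ zero, one depth at a time. We do so for both modules, and $b$ and $b'$ will denote the resulting arrays. Thus $e_1$ is now diagonal. The changes of coordinates fix the constants, so $v_m$ still corresponds to $1 \in \F_m$.

Call two arrays $b$ and $b'$ {\em similar\/} if there are non-zero scalars $\ep_m$ such that $b'_{p,m} = (\ep_p / \ep_m)\, b_{p,m}$ at all positions.

\begin{cor} \label{similar}
For $n$ non-resonant, $M \cong M'$ if and only if $b$ and $b'$ are similar.
\end{cor}

\begin{proof}
Similarity says that there is a diagonal equivalence. Any equivalence is a product $DU$, where $D$ is diagonal and $U$ has unit diagonal, and conjugation by $U$ must keep $e_1$ diagonal. If $U \ne 1$, this contradicts~\eqref{shift} at a position of least depth where $U$ is non-zero.
\end{proof}

It remains to find $b$. Fix a position $(m+r,m)$ with $r \ge 2$, and write
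$$ (t+m)(t+m+1) \cdots (t+m+r-1) = P_0 + P_1, $$
where $P_0$ consists of the terms in $t^r, t^{r-2}, \ldots$, and $P_1$ of the others. Then $(t-m)_r = P_0 - P_1$. Put
$$ \kappa := (r^2-1) \bigl( N^2 - \tfrac14 \bigr), \qquad
   Q := (rN P_0 - t P_1) / \kappa. $$
Here $4N^2 - 1 = (2m+r-2)(2m+r)$ is non-zero by~\eqref{nonzero}. We extend~\eqref{Bs} to all depths $r \ge 2$ by
\begin{equation} \label{B}
   B_{m+r,m} := 3^{r/2} \bigl( P_0 - (\delta + rN)\, Q \bigr).
\end{equation}
To see that the definitions agree, set $y = t+N$. For $r = 2, 3, 4$, the product $P_0 + P_1$ is $y^2 - \frac14$, $y^3 - y$, and $(y^2 - \frac14)(y^2 - \frac94)$, respectively. This gives
$$ \begin{array}{ll}
   r = 2: & P_0 = t^2 + N^2 - \tfrac14, \quad P_1 = 2Nt, \quad Q = \tfrac23 N; \\[5pt]
   r = 3: & P_0 = t^3 + (3N^2-1)t, \quad P_1 = 3Nt^2 + N^3 - N, \quad Q = Nt; \\[5pt]
   r = 4: & P_0 = t^4 + (6N^2 - \tfrac52) t^2 + (N^2 - \tfrac14)(N^2 - \tfrac94), \\[3pt]
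          & P_1 = 4Nt^3 + (4N^3 - 5N) t, \quad
            Q = \tfrac43 N t^2 + \tfrac{4}{15} N (N^2 - \tfrac94).
\end{array} $$
Substituting these in~\eqref{B} gives~\eqref{Bs}.

\begin{prop} \label{closed}
For $n$ non-resonant and $r \ge 2$,
$$ b_{m+r,m} = \rho_r(m)\, c_{m+r,m}, \qquad \mbox{where} \quad
   \rho_r(m) := \frac{2\, (-1)^{r-1}\, \kappa}{3^{r/2}\, (2m+2r-2)_{2r-1}} \ne 0. $$
\end{prop}

\begin{proof}
All the denominators which occur are non-zero by~\eqref{nonzero}. Let $\phi$ be the functional on $M$ which evaluates the $\F_{m+r}$-component, in the new coordinates, at $x = 0$. Since $e_1$ is diagonal,
$$ \phi \circ e_1 = 0, \qquad \phi(v_{m+r}) = 1. $$
We compute $\phi(e_r \cdot v_m)$ in two ways.

First, $[e_1, e_s] = (s-1) e_{s+1}$ gives $\phi \circ e_r = (-1)^r \phi \circ e_2 e_1^{r-2} / (r-2)!$. In the new coordinates, $e_1^{r-2} \cdot v_m$ is the element $(2m+r-3)_{r-2}\, x^{r-2}$ of $\F_m$. So by~\eqref{ab},
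\begin{equation} \label{first}
   \phi(e_r \cdot v_m) = (-1)^r\, (2m+r-3)_{r-2}\, b_{m+r,m}.
\end{equation}

For the second computation we return to pseudodifferential operators. By~\eqref{action} and the Leibniz rule,
$$ e_1 \cdot v_p = 2p\, x v_p - (\delta-p)(t-p)\, v_{p+1}
   = 2p\, v_p x - (\delta-p)(t+p)\, v_{p+1}. $$
Since $[L_\nu(e_1), x^j] = j x^{j+1}$ for all $\nu$, it follows that
\begin{equation} \label{two}
\begin{aligned}
   e_1 \cdot (x^j v_p) &= (2p+j)\, x^{j+1} v_p - (\delta-p)(t-p)\, x^j v_{p+1}, \\
   e_1 \cdot (v_p x^j) &= (2p+j)\, v_p x^{j+1} - (\delta-p)(t+p)\, v_{p+1} x^j.
\end{aligned}
\end{equation}
Apply $\phi$, taking $(p,j) = (m+s,\, r-1-s)$ for $s = 0, \ldots, r-1$. The left sides vanish, and we obtain
\begin{equation} \label{products}
   \phi(x^r v_m) = \frac{(\delta-m)_r\, (P_0 - P_1)}{(2m+2r-2)_r}, \qquad
   \phi(v_m x^r) = \frac{(\delta-m)_r\, (P_0 + P_1)}{(2m+2r-2)_r}.
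\end{equation}

Next, write $L_\lambda(e_r)$ as $\partial\, x^{r+1} + (r+1)(\lambda-1) x^r$. Then~\eqref{action} reads
$$ e_r \cdot v_m = [x^{r+1}, v_{m-1}] + (r+1) \bigl( \mu\, x^r v_m + (1-\lambda)\, v_m x^r \bigr). $$
The commutator $[x^r, v_{m-1}]$ has order at most $\delta - m$, so it defines an element of $M$, even when $m = n$. We may therefore subtract the two equations~\eqref{two} at $(p,j) = (m-1, r)$ and apply $\phi$:
\begin{multline*}
   (2m+r-2)\, \phi \bigl( [x^{r+1}, v_{m-1}] \bigr) \\
   = (\delta+1-m) \bigl( (1-m+t)\, \phi(x^r v_m) + (1-m-t)\, \phi(v_m x^r) \bigr).
\end{multline*}
As $\mu = \frac12(\delta+1+t)$ and $1-\lambda = \frac12(\delta+1-t)$, the last two displays give
\begin{equation} \label{second}
   (2m+r-2)\, \phi(e_r \cdot v_m)
   = (\alpha + \beta t)\, \phi(x^r v_m) + (\alpha - \beta t)\, \phi(v_m x^r).
\end{equation}
Here, with $q := (r+1)(N - \frac12)$,
\begin{align*}
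   \beta &= \delta + 1 - m + q = \delta + rN, \\
   \alpha &= (\delta+1-m)(1-m) + (\delta+1) q
   = rN\delta + N^2 + \tfrac14 (r^2-1) = rN\beta - \kappa.
\end{align*}
By~\eqref{products}, the right side of~\eqref{second} is $2 (\delta-m)_r / (2m+2r-2)_r$ times
$$ \alpha P_0 - \beta t P_1 = -\kappa (P_0 - \beta Q) = -3^{-r/2} \kappa\, B_{m+r,m}. $$
Comparison with~\eqref{first} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The factors $\rho_r(m)$ are the same for both modules. So by Corollary~\ref{similar} and Proposition~\ref{closed}, $M \cong M'$ if and only if $c$ and $c'$ are similar. This forces the SVC, which we now assume.

Let $\Gamma$ be the graph on $W$ whose edges are the positions where $c \ne 0$. Similarity prescribes the ratio $\ep_p / \ep_m = c'_{p,m} / c_{p,m}$ along each edge. These equations can always be solved on a spanning forest, so they are soluble exactly when they are consistent around every cycle of $\Gamma$. For $l \le 4$, all edges lie on the path $(n+2,\, n,\, n+3,\, n+1)$, and there are no cycles.

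For $l = 5$, the six possible edges form three paths from $n$ to $n+4$, meeting only at their ends:
$$ (n,\, n+4), \qquad (n,\, n+2,\, n+4), \qquad (n,\, n+3,\, n+1,\, n+4). $$
If $(\delta-n)_4 = 0$, then $c_{n+i,n+j} = 0$ whenever $j \le \delta - n < i$. This breaks all three paths, so again there are no cycles. The same holds if $(\delta'-n)_4 = 0$.

Otherwise a path lies in $\Gamma$ exactly when none of its polynomials $B$ vanishes. It then prescribes $\ep_{n+4} / \ep_n = w'/w$, where for the three paths $w$ is $(\delta-n)_4$ times
$$ B_{n+4,n}, \qquad B_{n+4,n+2}\, B_{n+2,n}, \qquad
   B_{n+4,n+1}\, B_{n+3,n} / B_{n+3,n+1}, $$
respectively. The first and second paths are consistent if and only if $I_n = I_n'$, the first and third if and only if $J_n = J_n'$, and the second and third if and only if $K_n = K_n'$.
\end{proof}

\subsection{The resonant case}

Let $n$ and $l$ be as in one of the parts of Theorem~\ref{res}. Call a triangular action {\em reduced\/} if $a = 0$ at the non-resonant positions and $b = 0$ at the resonant ones. At a resonant position the second coefficient in~\eqref{shift} is $-\frac12 r(r^2-1)$. It vanishes only at $(1,0)$, where $b = 0$ anyway. Hence Lemma~\ref{elim} reduces $M$, one depth at a time, and we take $u_{1,0} = 0$ in doing so. Let $\oc$ be the array of the scalars which remain: $a$ at resonant positions and $b$ elsewhere.

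A {\em shear\/} at $(m+r,m)$ is conjugation by a matrix with unit diagonal whose only other non-zero entry is $u\partial^r$ at that position. Away from the position itself, its only effects are
\begin{align*}
   X_{p,m} &\mapsto X_{p,m} - u\, X_{p,m+r}\, \partial^r && (p > m+r), \\
   X_{m+r,p} &\mapsto X_{m+r,p} + u\, \partial^r X_{m,p} && (p < m).
\end{align*}
Suppose that the action is reduced and $(m+r,m)$ is resonant. The positions $(p, m+r)$ and $(m,p)$ are then non-resonant, so if they have depth~1, the entries of $e_1$ and $e_2$ there are zero. They can have greater depth only in Parts~(iii) and~(iv). Thus the shear changes no other entry of $e_1$ or $e_2$, except that in these two parts the shear at $(1,0)$ gives, respectively,
\begin{equation} \label{move}
   \oc_{3,0} \mapsto \oc_{3,0} - u\, \oc_{3,1}, \qquad
   \oc_{1,-2} \mapsto \oc_{1,-2} + u\, \oc_{0,-2}.
\end{equation}

\begin{lemma} \label{res similar}
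$M \cong M'$ if and only if $\oc$ is similar to $\oc'$, possibly after a move~\eqref{move} in Parts~(iii) and~(iv).
\end{lemma}

\begin{proof}
By~\eqref{shift} a shear at $(1,0)$ does not change $\oc_{1,0}$. Such shears, like diagonal matrices, take reduced actions to reduced actions. After factoring them out of an equivalence, we are left with a matrix $U$ of unit diagonal with $u_{1,0} = 0$ (if this position occurs), which again takes a reduced action to a reduced action. As in Corollary~\ref{similar}, \eqref{shift} forces $U = 1$.
\end{proof}

\begin{prop} \label{limit}
At each position other than $(3,0)$ and $(1,-2)$, the entry of $\oc$ is that of $c$ times a non-zero constant independent of $(\lu)$. Moreover,
\begin{align*}
   \oc_{3,0} &= \tfrac{1}{72} (6 - 5t)\, \delta\, c_{3,1} - \tfrac{1}{12} (\delta)_4\, t, \\
   \oc_{1,-2} &= \tfrac{1}{72} (6 + 5t)\, \delta\, c_{0,-2} - \tfrac{1}{12} (\delta+3)_4\, t.
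\end{align*}
\end{prop}

\begin{proof}
Replace $n$ by $n+h$, but continue to label the positions, and to call them resonant or not, as at $h = 0$. Reduce the action as above, eliminating the same scalars. The coefficients by which we divide are non-zero at $h = 0$, so the resulting array $\oc(h)$ tends to $\oc$. The entry at $(1,0)$ is never altered, so by~\eqref{two},
$$ \oc_{1,0}(h) = -(\delta - h)(t - h). $$
This settles depth~1.

For small $h \ne 0$ the number $n+h$ is non-resonant. By~\eqref{shift} and the discussion of shears, one more shear at each resonant position, with $u = -\oc_{m+r,m}(h) / (2rh)$, makes $e_1$ diagonal. By Proposition~\ref{closed} the scalars so obtained are
$$ b_{m+r,m}(h) = \rho_r(m+h)\, c_{m+r+h,\, m+h} \qquad (r \ge 2). $$
The second factor is a polynomial in $h$ by~\eqref{Bs}, and
$$ \rho_2(m) = \frac{-1}{2(2m+1)}, \qquad \rho_3(m) = \frac{1}{6\sqrt{3}\, m(m+1)(m+2)}. $$
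Depth~4 occurs only at $m = -\frac32$, where $\rho_4$ has a simple pole.

At a non-resonant position other than $(3,0)$ and $(1,-2)$, we have $\oc(h) = b(h)$, and $\rho_r$ is finite and non-zero at $m$. At a resonant position, \eqref{shift} gives
$$ \oc_{m+r,m}(h) = \frac{-2h\, b_{m+r,m}(h)}{(r-1)(3m+3h+r-2)}, $$
and $\rho_r$ has a simple pole at $m$. Letting $h \to 0$ proves the first claim.

At the two remaining positions, use~\eqref{move} with $u = (\delta-h)(t-h)/(2h)$:
\begin{align*}
   \oc_{3,0}(h) &= b_{3,0}(h) + u\, b_{3,1}(h)
      = \frac{(\delta-h)_3}{2h}\, F(h, t, \delta), \\
   \oc_{1,-2}(h) &= b_{1,-2}(h) - u\, b_{0,-2}(h)
      = -\frac{(\delta+2-h)_3}{2h}\, F(-h, -t, -\delta),
\end{align*}
where, writing $S$ for $t^2 - \delta - 1$,
$$ F(h,t,\delta) := \frac{t\, (S - h\delta)}{(1+h)(2+h)}
   - \frac{(t-h) \bigl( 3S - h(2\delta+3+h) \bigr)}{2(3+2h)}. $$
At $h = 0$ this function vanishes, and its $h$-derivative is $\frac{1}{12}(6-5t) S - \frac16 (\delta-3) t$. The stated formulas follow, because $c_{3,1} = 3(\delta-1)_2\, (t^2-\delta-1)$ and $c_{0,-2} = 3(\delta+2)_2\, (t^2+\delta-1)$.
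\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}]
In Parts~(i), (ii), and~(v), Lemma~\ref{res similar} and Proposition~\ref{limit} show that $M \cong M'$ if and only if $c$ and $c'$ are similar, so we may argue with $\Gamma$ as before. In Part~(i) there are no cycles, and in Part~(v) the earlier argument applies unchanged. In Part~(ii) the only possible cycle is $(-1, 2, 0, 1, -1)$. Consistency around it means that $c_{2,-1}\, c_{1,0} / (c_{2,0}\, c_{1,-1})$ is the same for both modules, and this ratio is $R$.

In Part~(iii), the conditions on $c_{1,0}$, $c_{2,0}$, and $c_{3,1}$ are necessary because~\eqref{move} does not affect these positions. Assume that they hold. If $c_{3,1} \ne 0$, then~\eqref{move} makes $\oc_{3,0}$ and $\oc'_{3,0}$ zero. The remaining edges contain no cycle, so $M \cong M'$. If $c_{3,1} = 0$, then~\eqref{move} does nothing, and the edges $(1,0)$, $(2,0)$, $(3,0)$ contain no cycle. The only further condition is then that $\oc_{3,0} = -\frac{1}{12} (\delta)_4\, t$ vanish for both modules or for neither. Part~(iv) follows in the same way, with $(1,-1)$, $(0,-2)$, $(1,-2)$ in place of $(2,0)$, $(3,1)$, $(3,0)$.
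\end{proof}

\section{Remarks} \label{Remarks}

Corollary~\ref{similar} and Proposition~\ref{closed} place no bound on $l$. Thus in every length, non-resonant subquotients are equivalent exactly when their arrays $c$ are similar. This is the criterion of \cite[Proposition~7.6]{CL15}, now with the entries given by~\eqref{B}. We have not attempted to solve the resulting equations for $l \ge 6$, and we have not treated the lacunary subquotients of \cite{CL15}.

Formula~\eqref{B} also displays the symmetries which \cite[Proposition~7.5]{CL15} traces to conjugation and the Adler trace. Both $P_0$ and $Q$ have the parity of $r$ in $t$, and hence so does $B_{m+r,m}$. Replacing $N$ by $-N$ fixes $P_0$ and changes the signs of $P_1$ and $Q$, so $B_{m+r,m}$ is invariant under $(N, \delta) \mapsto (-N, -\delta)$.

\end{document}
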